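\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\cA{\mathcal{A}}
\def\bA{\overline{\mathcal{A}}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}_1}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title{Exponential mixing for degenerately forced Navier--Stokes equations with hard killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Navier--Stokes equations on the torus, driven on finitely many Fourier modes (four are enough) by a white noise and by a bounded time dependent force. The solution is killed when its enstrophy reaches a given level, and also at a bounded time dependent rate. For every viscosity and every level, we prove that the law of the solution conditioned to survive forgets its initial distribution exponentially fast in Wasserstein distance, uniformly over the states accessible from rest. When the level is large, or small, the estimate is uniform over all initial states. No periodicity is required. In the time-homogeneous case, a Yaglom limit exists for every level and every initial distribution. We also show that the associated Fleming-Viot particle system converges at rate $N^{-1/2}$, uniformly in time. The proofs rest on a general mixing criterion for killed processes which uses neither a Doeblin minorization nor the strong Feller property. To our knowledge, these are the first results of this kind for a hypoelliptic stochastic partial differential equation with a hard obstacle.
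\end{abstract}

\section{Introduction}

Let $\cH$ be the space of real square integrable functions with zero mean on $(\R/2\pi\Z)^2$, with norm $\|\cdot\|$, and let $(e_k)_{k\in\Z^2\setminus\{0\}}$ be its orthonormal basis of sines and cosines. Given a finite set $\cZ\subset\Z^2\setminus\{0\}$, consider the Navier--Stokes equation in vorticity form
\begin{equation}
\label{eq:ns}
dw_t=\big(\nu\Delta w_t-u[w_t]\cdot\nabla w_t\big)\,dt+\sum_{k\in\cZ}\big(b_k(t)\,dt+\sigma_k\,dW^k_t\big)e_k .
\end{equation}
Here $\nu>0$, $\sigma_k>0$, the $W^k$ are independent Brownian motions, and $u[x]$ is the divergence free field with zero mean and curl $x$.

Fix $R>0$ and set $D=\{x\in\cH,\ \|x\|<R\}$. The solution is killed at its exit time $\tau$ from $D$ (\textit{hard} killing), and before that time at a rate $\kappa(t,w_t)\geq0$ (\textit{soft} killing). For $s\leq t$ and $x\in D$, we write
\[
Q_{s,t}f(x)=\E\left(f(w_t)\,\1_{t<\tau}\,e^{-\int_s^t\kappa(v,w_v)dv}\,\Big|\,w_s=x\right),
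\qquad
\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu Q_{s,t}\1}.
\]
Thus $\Phi_{s,t}(\mu)$ is the law at time $t$, given survival, of the solution which has law $\mu$ at time $s$. Our first purpose is to prove that
\begin{equation}
\label{eq:mixing}
\cW\big(\Phi_{s,t}(\mu_1),\Phi_{s,t}(\mu_2)\big)\leq Ce^{-\gamma(t-s)},\quad\forall\,0\leq s\leq t,
\end{equation}
with constants $C,\gamma>0$ independent of $\mu_1$ and $\mu_2$. The Wasserstein distance $\cW(\mu,\mu')$ is the supremum of $|\mu(f)-\mu'(f)|$ over the $1$-Lipschitz functions $f$.

Del Moral and Villemonais~\cite{DV} proved such an estimate, in total variation, for elliptic diffusions with time-periodic coefficients in a smooth bounded domain of $\R^d$. They replaced spectral theory by the coupling of Priola and Wang~\cite{PW}, and asked for a Harnack type inequality that would dispense with periodicity. The finite dimensional theory is now well developed. We refer to H\'uska, Pol\'a\v{c}ik and Safonov~\cite{HPS} for non-periodic parabolic equations, and to Bena\"im, Champagnat, O\c{c}afrain and Villemonais~\cite{BCOV} for hypoelliptic diffusions. General criteria were given by Champagnat and Villemonais~\cite{CV16,CV18,CV23} and by Guillin, Nectoux and Wu~\cite{GNW}. They require a Doeblin minorization or the strong Feller property. For a stochastic partial differential equation, such properties are usually obtained by forcing all the high modes; see Adams~\cite{Adams} for killed reaction-diffusion equations.

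Equation~\eqref{eq:ns} is the standard example where this approach is not available. Without killing, its ergodicity is the theorem of Hairer and Mattingly~\cite{HM06,HM08}, in which two solutions are brought close to each other but never made to meet. Methods of this kind have been adapted to Lipschitz soft killing by Jak\v{s}i\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS}, following Kuksin and Shirikyan~\cite{KS00}, and, for equation~\eqref{eq:ns} in the time-homogeneous case, by Nersesyan, Peng and Xu~\cite{NPX}. The Wasserstein criterion of Champagnat, Strickler and Villemonais~\cite{CSV} also concerns soft killing. These works are the closest to ours.

A hard obstacle raises three further difficulties. First, of two arbitrarily close trajectories, one may die while the other survives. Second, the noise is tangent to $\partial D$ on a set of finite codimension. Third, the known controls which steer~\eqref{eq:ns} from one state to another have a large amplitude, so that they may kill the solution.

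We proceed as follows. Since the nonlinear term conserves enstrophy, surviving trajectories enter in bounded time a region where the noise is uniformly transverse to $\partial D$. This makes grazing trajectories unlikely, and allows us to turn the gradient estimate of~\cite{HM06} into a H\"older estimate for the killed evolution, with an arbitrarily small contraction factor. We then derive a Harnack inequality from this estimate by a linear recursion. The recursion uses no periodicity, and it needs controllability only up to one fixed precision. Inequalities of Doeblin--Fortet type are a classical tool for expanding maps with holes~\cite{LM}, and the idea of playing a small contraction factor against the loss of mass appears in~\cite{JNPS,NPX}.

Our second purpose is to approximate $\Phi_{s,t}(\mu)$ by the Fleming-Viot type particle system of Burdzy, Ho{\l}yst and March~\cite{BHM}. For soft killing, time-uniform rates are classical~\cite{DG,Rousset}. For hard killing in finite dimension, uniform convergence was proved in~\cite{DV}. Rates were obtained by Journel and Monmarch\'e~\cite{JM} in a metastable regime, and by Cardaliaguet, Cirant, Jackson and Souganidis~\cite{CCJS} for Brownian motion. We obtain the Monte Carlo rate for the infinite dimensional process~\eqref{eq:ns}.

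\medskip\noindent Section~\ref{sec:main} contains the mixing theorem and its time-homogeneous counterpart. Section~\ref{sec:fv} deals with the particle system. The general criterion and the proofs of the main results are in Section~\ref{sec:proof}.

\section{Main results}
\label{sec:main}

Let $P$ be the orthogonal projection on the span of $(e_k)_{k\in\cZ}$. By a \textit{trajectory} we mean a solution of
\[
w_t=x+\int_0^t\big(\nu\Delta w_v-u[w_v]\cdot\nabla w_v\big)dv+\zeta_t ,
\]
where $x\in\cH$ and the \textit{driving path} $\zeta$ is continuous, with values in $P\cH$ and $\zeta_0=0$. We use the classical facts that this solution is unique, global and smooth in space at positive times, and that $(x,\zeta)\mapsto w\in C([0,T],\cH)$ is uniformly continuous on bounded sets (see~\cite[Chapter~2]{KS12}). The solution of~\eqref{eq:ns} is almost surely a trajectory.

A Borel set $F\subset D$ is called \textit{invariant} if a trajectory started in $F$ remains in $F$ until it leaves $D$. Let $\cA$ be the set of points visited, before leaving $D$, by the trajectories started from $0$. Its closure $\bA$ in $D$ is invariant, by continuity. Finally we set
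\[
\phi(x)=R^2-\|x\|^2,\qquad k_*=\min\{|k|,\ k\in\Z^2\setminus(\cZ\cup\{0\})\}.
\]

\medskip\noindent\textbf{Assumption (H).}
\begin{enumerate}
\item The set $\cZ$ is symmetric, generates the group $\Z^2$, and contains two vectors of different lengths.
\item The functions $b$ and $\kappa:\R_+\times\cH\to\R_+$ are measurable and, for some constant $k_0$,
\[
|b(t)|\leq k_0,\quad \kappa(t,x)\leq k_0,\quad|\kappa(t,x)-\kappa(t,y)|\leq k_0\|x-y\|,\quad\forall t,x,y.
\]
\end{enumerate}
The first point is the condition of~\cite{HM06}. It holds for $\cZ=\{\pm(1,0),\pm(1,1)\}$.

\begin{theorem}
\label{thm:mixing}
Suppose that (H) holds.
\begin{enumerate}
\item[(i)] For every $R>0$, there exist $C,c,\gamma>0$ such that~\eqref{eq:mixing} holds for all probability measures $\mu_1,\mu_2$ on $\bA$, and
\begin{equation}
\label{eq:harnack}
Q_{s,t}\1(x)\geq c\,\phi(x)\,\sup_{\bA}Q_{s,t}\1,\quad\forall x\in\bA,\ \forall\, 0\leq s\leq t.
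\end{equation}
\item[(ii)] There exist $R_0=R_0(\nu,\cZ,\sigma,k_0)$ and an absolute constant $c_*>0$ with the following property. If $R\geq R_0$, or if $R\leq c_*\nu\sqrt{k_*}$, then there exist $C,\gamma>0$ such that~\eqref{eq:mixing} holds for all probability measures $\mu_1,\mu_2$ on $D$.
\end{enumerate}
\end{theorem}

When $b$ and $\kappa$ do not depend on time, a probability measure $\pi$ on $D$ is called quasi-stationary if $\Phi_{0,t}(\pi)=\pi$ for all $t\geq0$.

\begin{theorem}
\label{thm:yaglom}
Suppose that (H) holds and that $b$ and $\kappa$ do not depend on time. For every $R>0$ and every probability measure $\mu$ on $D$, $\Phi_{0,t}(\mu)$ converges in $\cW$ to a quasi-stationary distribution when $t\to\infty$. Exactly one quasi-stationary distribution $\pi$ is carried by $\bA$, and
\[
\cW(\Phi_{0,t}(\mu),\pi)\leq Ce^{-\gamma t}
\]
for all $\mu$ carried by $\bA$. If $R$ is as in Theorem~\ref{thm:mixing}(ii), this bound holds for all $\mu$ on $D$, and $\pi$ is the only quasi-stationary distribution.
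\end{theorem}

\begin{remark}
\begin{enumerate}
\item The killing is not treated as a small perturbation. The radius may be arbitrarily small and the rate $\kappa$ arbitrarily large, so that survival may decay much faster than the unconditioned equation mixes.
\item For given $R$ and $\nu$, part (ii) applies as soon as enough low modes are forced, whatever their amplitudes. With four forced modes, it applies at every viscosity once $R$ is large. For the remaining values of $R$, we do not know whether the restriction to $\bA$ in~\eqref{eq:mixing} can be removed. It is an irreducibility condition: it excludes long-lived regimes that cannot be approached from rest without leaving $D$.
\item Our criterion, Proposition~\ref{prop:criterion} below, is stated on an arbitrary metric space. Its first conclusion is the kind of Harnack inequality asked for in~\cite{DV}. For elliptic diffusions in $\R^d$, such inequalities can also be obtained by analytic methods~\cite{HPS}.
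\end{enumerate}
\end{remark}

From now on (H) is in force. The letters $C$ and $c$ denote positive constants which may change from line to line. Unless stated otherwise, they may depend on $R$, but not on the time parameters, the initial condition or the number of particles.

\section{Uniform convergence of a Fleming-Viot type particle system}
\label{sec:fv}

Start $N\geq2$ particles at time $s$ from deterministic positions in $\bA$, for instance from rest. They follow independent copies of the killed process. A killed particle is immediately restarted from the position of one of the $N-1$ others, chosen uniformly. The particles stay in $\bA$ by invariance, and we denote by $\mu^N_t$ their empirical distribution. One has to prove that the rebirth times do not accumulate, since this can fail even for Brownian motion in a bounded domain~\cite{LL}.

\begin{theorem}
\label{thm:fv}
For every $R>0$, there exist $N_0$ and $C$ such that, for all $N\geq N_0$, the particle system is well defined at all times and, for every $1$-Lipschitz function $f$,
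\[
\sup_{t\geq s}\ \E\left|\mu^N_t(f)-\Phi_{s,t}(\mu^N_s)(f)\right|\leq\frac{C}{\sqrt N\,\mu^N_s(\phi^2)}.
\]
\end{theorem}

\begin{proof}
Besides Theorem~\ref{thm:mixing}, we use the It\^o formula~\eqref{eq:ito} and Lemma~\ref{lem:boundary}, which are proved in Subsection~\ref{sec:boundary} and hold on $\bA$. Set $Y_t=\mu^N_t(\phi^2)\leq R^4$. By~\eqref{eq:ito}, between two rebirths,
\begin{equation}
\label{eq:Y}
\text{the drift of $Y$ is at least }2a_0-C\sqrt{Y},\quad\text{and}\quad d\langle Y\rangle_t\leq CN^{-1}Y_t\,dt,
\end{equation}
where $a_0>0$ is a constant.

\medskip\noindent\textit{Step 1: The system is well defined.}\\
The argument is in the spirit of~\cite{BBF,GK}. Killing times have no atoms by Lemma~\ref{lem:boundary}(c), so two particles are never killed together. Soft killings can be obtained by thinning a Poisson process of rate $Nk_0$. Hence it is enough to exclude accumulation when $\kappa=0$. By~\eqref{eq:Y}, for $N$ large the drift of $\log Y$ is at least
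\[
\big(2a_0-C\sqrt Y-C/N\big)/Y\geq -C .
\]
When a particle jumps from $\partial D$ to a position $x$, $\log Y$ increases by $\log(1+\phi^2(x)/(NY))\geq\phi^2(x)/(2NY)$. The mean of this lower bound over the $N-1$ choices of $x$ is $1/(2N-2)$. Stop at time $t$, at the $n$-th rebirth, or when $Y\leq1/l$, whichever comes first. Letting $l\to\infty$ and then $n\to\infty$, we find that the expected number of rebirths before $t$ is at most $(2N-2)\big(\log(R^4/Y_s)+C(t-s)\big)$.

\medskip\noindent\textit{Step 2: The particles do not gather near the boundary.}\\
Let $U=(Y+2R^4/N)^{-1}$, a bounded process. Hard killings decrease $U$. The soft killing of a particle located at $x$ decreases $Y$ by at most $\phi^2(x)/N\leq1/(2U)$, hence increases $U$ by at most $2U^2\phi^2(x)/N$. Soft killings thus contribute at most $2k_0U$ to the drift of $U$. By~\eqref{eq:Y}, the total drift is at most
\[
-2a_0U^2+CU^{3/2}+CU^2/N+2k_0U\leq -U+C
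\]
for $N$ large. Therefore $\E(U_t)\leq U_s+C\leq C/Y_s$ for all $t\geq s$.

\medskip\noindent\textit{Step 3: Summation of the local errors.}\\
We use the telescoping sum of~\cite{DG}. Choose $s=t_0<\dots<t_n=t$ with $t_1-t_0\leq1$ and all other steps equal to $1$. Set $\mu_j=\mu^N_{t_j}$ and $\bar\mu_j=\Phi_{t_{j-1},t_j}(\mu_{j-1})$. The error to be estimated is $\sum_{j=1}^n\Delta_j$, where
\[
\Delta_j=\Phi_{t_j,t}(\mu_j)(f)-\Phi_{t_j,t}(\bar\mu_j)(f).
\]
Write $\E_{j-1}$ for the expectation given the past at time $t_{j-1}$. For a strong Markov process whose particle system is well defined, \cite[Theorem~2.2]{V14} gives, for any bounded measurable $\psi$,
\begin{equation}
\label{eq:villemonais}
\E_{j-1}\big|(\mu_j-\bar\mu_j)(\psi)\big|\leq\frac{2(1+\sqrt2)\,\|\psi\|_\infty}{\sqrt N\,\mu_{j-1}Q_{t_{j-1},t_j}\1}.
\end{equation}
Let $M=\sup_{\bA}Q_{t_j,t}\1$ and define on $\bA$
\[
h=M^{-1}Q_{t_j,t}\1,\qquad g=M^{-1}Q_{t_j,t}\big(f-\Phi_{t_j,t}(\bar\mu_j)(f)\big).
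\]
Then $\bar\mu_j(g)=0$ and $\Delta_j=\mu_j(g)/\mu_j(h)$. By Theorem~\ref{thm:mixing}, $|g|\leq\eps_jh$ with $\eps_j=Ce^{-\gamma(t-t_j)}$. Hence $|\Delta_j|\leq\eps_j$ and
\[
\bar\mu_j(h)\,|\Delta_j|\leq|(\mu_j-\bar\mu_j)(g)|+\eps_j|(\mu_j-\bar\mu_j)(h)|.
\]
By~\eqref{eq:harnack} and Lemma~\ref{lem:boundary}(b),
\[
\bar\mu_j(h)\ \mu_{j-1}Q_{t_{j-1},t_j}\1=\mu_{j-1}Q_{t_{j-1},t_j}h\geq c\,\mu_{j-1}(\phi)\geq c\,Y_{t_{j-1}}.
\]
We deduce from~\eqref{eq:villemonais} that
\[
\E_{j-1}|\Delta_j|\leq C\eps_j\min\Big(1,\frac1{\sqrt N\,Y_{t_{j-1}}}\Big)\leq\frac{C\eps_j\,U_{t_{j-1}}}{\sqrt N}.
\]
Since $\sum_j\eps_j\leq C$, Step 2 completes the proof.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

We begin with the general criterion. Let $(F,d)$ be a metric space, $F_0$ a Borel subset and $o\in F_0$. For a function $f$ on $F$, let $[f]$ be its Lipschitz constant for $d$, and $\osc f=\sup f-\inf f$. Let $(K_n)_{n\geq1}$ be non-negative kernels on $F$ and set $K_{n,n+m}=K_{n+m}\cdots K_{n+1}$. The index counts time backwards from the horizon. We consider the following conditions, in which no constant depends on $n$.
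\begin{enumerate}
\item[(C1)] $0<K_n\1\leq C_1$ on $F$, and $K_n\1_{F_0}\geq c_0>0$ on $F_0$.
\item[(C2)] For every $\delta>0$, there exists $C(\delta)\geq1$ such that $[K_nf]\leq\delta[f]+C(\delta)\|f\|_\infty$ for all bounded Lipschitz $f$.
\item[(C3)] For every ball $B$ centred at $o$, there exist $m\geq2$ and $c>0$ such that $K_{n,n+m}\1_B\geq c\,K_{n,n+m}\1$ on $F$.
\item[(C4)] Set $\delta_0=c_0/4$, $A=C(\delta_0)/\delta_0$ and $\eps_0=\delta_0\min(1,1/(AC_1))$. There exist Borel sets $U_1,\dots,U_J$ of diameter at most $\eps_0$, an integer $m$ and $c>0$ such that
\[
K_n\1_{F\setminus\bigcup_j U_j}\leq\eps_0\ \text{ on }F,\qquad K_{n,n+m}\1_{U_j}\geq c\ \text{ on }F_0,\ \forall j.
\]
\end{enumerate}
It will be important that the precision $\eps_0$ is determined by (C1) and (C2) alone.

\begin{proposition}
\label{prop:criterion}
Assume (C1)--(C4) and set $h_n=K_{0,n}\1$. There exist $C,\gamma>0$, depending only on the constants in these conditions, such that, for all $n\geq0$ and all bounded Lipschitz $f$,
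\begin{equation}
\label{eq:criterion}
\|h_n\|_\infty+[h_n]\leq C\inf_{F_0}h_n,\qquad
\osc\frac{K_{0,n}f}{h_n}\leq Ce^{-\gamma n}\big(\|f\|_\infty+[f]\big).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: The Harnack inequality.}\\
Let $l_n=\inf_{F_0}h_n$ and $M_n=\|h_n\|_\infty$. By (C1), $h_n>0$, $l_0=1$ and $l_{n+1}\geq c_0l_n$. With $m$ and $c$ as in (C4), we have $l_{n+m}\geq c\inf_{U_j}h_n$. Hence $h_n\leq\eps_0[h_n]+l_{n+m}/c$ on $\bigcup_jU_j$, and
\[
M_{n+1}\leq\eps_0M_n+C_1\big(\eps_0[h_n]+l_{n+m}/c\big).
\]
Set $X_n=[h_n]+AM_n$. Condition (C2) gives $[h_{n+1}]\leq\delta_0X_n$. By the choice of $\eps_0$, we obtain $X_{n+1}\leq2\delta_0X_n+Cl_{n+m}$. Dividing by $l_{n+m+1}\geq4\delta_0\,l_{n+m}$ yields
\[
\frac{X_{n+1}}{l_{n+m+1}}\leq\frac12\,\frac{X_n}{l_{n+m}}+C .
\]
Therefore $X_n\leq Cl_{n+m}$ for all $n$. By (C1) and (C2) we also have $X_{n+1}\leq CX_n$, so that $X_{n+m}\leq Cl_{n+m}$. For $n<m$, $X_n$ is bounded and $l_n\geq c_0^n$. This proves the first inequality. It implies that $M_n\leq GM_{n+1}$ for some constant $G$.

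\medskip\noindent\textit{Step 2: Contraction of the oscillation.}\\
Let $[i_n,i_n+O_n]$ be the smallest closed interval containing the values of $K_{0,n}f/h_n$. These intervals are nested, because the kernels are non-negative. Set $g_n=K_{0,n}f-i_nh_n$ and $S_n=[g_n]/M_n$. Then $0\leq g_n\leq O_nh_n$ and
\[
g_{n+1}=K_{n+1}g_n-(i_{n+1}-i_n)h_{n+1},\qquad 0\leq i_{n+1}-i_n\leq O_n .
\]
Step 1 and (C2) with $\delta=1/(2G)$ provide $C_2\geq1$ such that
\begin{equation}
\label{eq:S}
S_{n+1}\leq S_n/2+C_2O_n .
\end{equation}
Suppose that, for some $n$ and some $O>0$,
\begin{equation}
\label{eq:induction}
O_n\leq O\quad\text{and}\quad S_n\leq4C_2O.
\end{equation}
The functions $g_n$ and $Oh_n-g_n$ are non-negative, have Lipschitz constants at most $COM_n$, and add up to $Oh_n$. Since $h_n(o)\geq cM_n$, one of them, say $g$, is at least $cOM_n/4$ on a ball $B$ centred at $o$, whose radius does not depend on $n$, $O$ or $f$. Taking now $m$ from (C3), we find a constant $\beta\in(0,1/4]$ such that
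\[
K_{n,n+m}g\geq\beta OM_n\,K_{n,n+m}\1\geq\beta Oh_{n+m}.
\]
For either choice of $g$, this gives $O_{n+m}\leq(1-\beta)O$. Moreover, by~\eqref{eq:S} and since $m\geq2$,
\[
S_{n+m}\leq C_2O+2C_2O\leq4C_2(1-\beta)O .
\]
Thus~\eqref{eq:induction} holds at rank $n+m$ with $(1-\beta)O$ in place of $O$. It holds at rank $0$ with $O=2\|f\|_\infty+[f]$, and the result follows by induction.
\end{proof}

We return to~\eqref{eq:ns}, and extend $b$ and $\kappa$ by zero to negative times. Let $\alpha=1/128$ and $V(x)=e^{\theta\|x\|^2}$, where $\theta>0$ is fixed in Subsection~\ref{sec:smoothing}. Given an invariant set $F\ni0$ and a horizon $t$, we take
\begin{equation}
\label{eq:choice}
\begin{gathered}
d(x,y)=\|x-y\|^\alpha,\qquad o=0,\qquad F_0=\{x\in F,\ \|x\|\leq(R\wedge1)/2\},\\
K_nf=V^{-1}Q_{t-n,t-n+1}(Vf).
\end{gathered}
\end{equation}
The next lemma is proved in Subsection~\ref{sec:key}.

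\begin{lemma}
\label{lem:key}
With the choices~\eqref{eq:choice}, conditions (C1)--(C4) hold on $F=\bA$, uniformly in $t$. If $R$ is as in Theorem~\ref{thm:mixing}(ii), they hold on an invariant set $F$ for which there exists $T<\infty$ such that $w_T\in F$ for every trajectory staying in $D$ during $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $F$ be given by Lemma~\ref{lem:key}, and let $f$ be $1$-Lipschitz with $f(0)=0$. On $F$,
\[
\frac{Q_{t-n,t}f}{Q_{t-n,t}\1}=\frac{K_{0,n}(f/V)/h_n}{K_{0,n}(1/V)/h_n}.
\]
On the right-hand side, the numerator is bounded by $R$ and the denominator is at least $e^{-\theta R^2}$. By~\eqref{eq:criterion}, the oscillation of this ratio is at most $Ce^{-\gamma n}$. If $\Phi_{s,t-n}(\mu)$ is carried by $F$, then $\Phi_{s,t}(\mu)(f)$ is an average of the ratio. Choosing $n=\lfloor t-s\rfloor$ in case (i) and $n=\lfloor t-s-T\rfloor$ in case (ii) proves~\eqref{eq:mixing}. (The estimate is trivial for bounded $t-s$, since $\cW\leq2R$.)

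Let us prove~\eqref{eq:harnack}. For bounded $t-s$ it follows from Lemma~\ref{lem:boundary}(b). Otherwise, let $m$ be given by~\eqref{eq:return} below with $\rho=(R\wedge1)/2$, and choose $n$ such that $m\leq t-n-s<m+1$. Then $Q_{s,t-n}\1_{F_0}\geq c\phi$ on $\bA$, by~\eqref{eq:return} and Lemma~\ref{lem:boundary}(b). Since $Q_{t-n,t}\1/h_n$ is bounded above and below, \eqref{eq:criterion} gives
\[
Q_{s,t}\1\geq c\phi\,\inf_{F_0}Q_{t-n,t}\1\geq c\phi\,\sup_{\bA}Q_{t-n,t}\1\geq c\phi\,\sup_{\bA}Q_{s,t}\1 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
\label{sec:key}

Subsection~\ref{sec:boundary} describes the process near $\partial D$. Subsection~\ref{sec:smoothing} establishes (C2), with constants that do not depend on $R\geq1$. Subsection~\ref{sec:access} contains the control arguments needed for (C3) and (C4). The letter $L$ denotes constants which, for $R\geq1$, are bounded by a polynomial in $R$.

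\subsubsection{Behaviour near the boundary}
\label{sec:boundary}

For a state or a trajectory $w$, we write $p=Pw=\sum_{k\in\cZ}p_ke_k$ and $q=w-p$.

\begin{lemma}
\label{lem:absorbing}
There exist $c,C>0$ independent of $R$ such that, with $y_0=\min(R^2/4,c)$ and $z_0(R)=C(1+R)^6$, the set
\[
E=\big\{w\in D,\ \|q\|^2\leq R^2-y_0,\ \|\nabla q\|^2\leq z_0(R)\big\}
\]
is invariant. As long as it stays in $D$, any trajectory satisfies the first inequality from time $1/(4\nu)$ on, and the second one from time $1$ on.
\end{lemma}

\begin{proof}
We have $\partial_tq=\nu\Delta q-(I-P)(u\cdot\nabla w)$, where $u=u[w]$. Let $y=R^2-\|q\|^2$, so that $\|p\|^2\leq y$ in $D$. Since $\langle u\cdot\nabla q,q\rangle=0$ and $\|\nabla p\|_{L^\infty}\leq C\|p\|$,
\[
y'=2\nu\|\nabla q\|^2+2\langle u\cdot\nabla p,q\rangle\geq2\nu(R^2-y)-CR^2\sqrt y .
\]
For $c$ small, we thus have $y'\geq\nu R^2$ whenever $y\leq y_0$. This proves the claims on the first inequality.

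Let $z=\|\nabla q\|^2$. Then $z'\leq-\nu\|\Delta q\|^2+\nu^{-1}\|u\cdot\nabla w\|^2$. By Sobolev's inequality and interpolation,
\[
\|u\cdot\nabla w\|\leq\|u\|_{L^4}\|\nabla w\|_{L^4}\leq CR\big(R+R^{1/4}\|\Delta q\|^{3/4}\big).
\]
Young's inequality and $z\leq R\|\Delta q\|$ give $z'\leq-\nu z^2/(2R^2)+C(1+R)^{10}$. If the constant in $z_0$ is large enough, then $z'\leq-\nu z^2/(4R^2)$ whenever $z\geq z_0$. Hence $\{z\leq z_0\}$ is preserved, and is reached before time $4R^2/(\nu z_0)\leq1$.
\end{proof}

The set $E$ is closed in $D$, relatively compact in $\cH$, and contains $0$. In particular $\bA\subset E$. For a solution of~\eqref{eq:ns}, It\^o's formula reads
\[
d\phi(w_t)=\beta_t\,dt-2\sum_{k\in\cZ}\sigma_kp_k(t)\,dW^k_t,\qquad\beta_t=2\nu\|\nabla w_t\|^2-\sum_{k\in\cZ}\big(2b_k(t)p_k(t)+\sigma_k^2\big).
\]
The quadratic variation has density $a_t=4\sum\sigma_k^2p_k(t)^2$. On $E$ we have $\|p\|^2\geq y_0-\phi$, which is the transversality announced in the introduction. With $a_0=2y_0\min_k\sigma_k^2$, a solution started in $E$ therefore satisfies, up to time $\tau$,
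\begin{equation}
\label{eq:ito}
|\beta_t|\leq L,\qquad 2a_0-L\phi(w_t)\leq a_t\leq L,\qquad a_t\geq a_0\ \text{ if }\ \phi(w_t)\leq y_0/2 .
\end{equation}

\begin{lemma}
\label{lem:boundary}
For the solution started from $x\in E$ at time $s$:
\begin{enumerate}
\item[(a)] $\P(\tau>s+t)\leq L\phi(x)/t$ for all $t\in(0,1]$;
\item[(b)] $Q_{s,t}\phi(x)\geq c\,e^{-C(t-s)}\phi(x)$ for all $t\geq s$;
\item[(c)] $\P\big(\tau>s+1,\ \min_{[s,s+1]}\phi(w)\leq\eps\big)\leq L\eps^{1/16}$ for all $\eps>0$, and the law of $\tau$ has no atom.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s=0$. Let $\Lambda=2(L+1)/a_0$, with $L$ as in~\eqref{eq:ito}, and $r_0=\min(y_0/2,1/(2\Lambda))$.

(a) We may assume that $\phi(x)<r_0$. Let $T$ be the exit time of $\phi(w)$ from $(0,r_0)$. Up to time $T$, the process $\phi-\Lambda\phi^2$ is at least $\phi/2$ and has drift at most $-1$. Hence $\E(T)+\frac{r_0}2\P(\phi(w_T)=r_0)\leq\phi(x)$, and $\P(\tau>t)\leq\phi(x)/t+2\phi(x)/r_0$.

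(b) The function $g=e^{\Lambda\phi}-1$ is comparable to $\phi$ on $D$. The drift of $g(w_t)$ is non-negative where $\phi\leq y_0/2$, and at least $-Cg$ elsewhere. So $e^{C(t\wedge\tau)}g(w_{t\wedge\tau})$ is a submartingale, which vanishes after $\tau$. Soft killing costs at most a factor $e^{-k_0t}$.

(c) We may assume that $\eps<1$. Set $h=\eps^{1/4}$ and $r=h^{3/4}\geq\eps$. We claim that, for $t\geq h$,
\begin{equation}
\label{eq:last}
\P\Big(\tau\geq t,\ \min_{[t-h^2,t]}\phi(w)\leq\eps\Big)\leq Lh^{1/4}.
\end{equation}
This is trivial if $8r>y_0$, so assume that $8r\leq y_0$. Let
\[
\Gamma=\phi(w_{t-h})-2\sum_k\sigma_kp_k(t-h)\,(W^k_t-W^k_{t-h}).
\]
For $v\in[t-h^2,t]$, the difference $\phi(w_v)-\Gamma$ equals
\[
\int_{t-h}^v\beta\,dv'-2\sum_k\sigma_k\int_{t-h}^v\big(p_k-p_k(t-h)\big)dW^k+2\sum_k\sigma_kp_k(t-h)(W^k_t-W^k_v).
\]
Before $\tau$, $p_k$ is the sum of $\sigma_kW^k$ and of a process with derivative bounded by $L$. By Doob's inequality,
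\[
\E\Big(\1_{\tau\geq t}\sup_{v\in[t-h^2,t]}|\phi(w_v)-\Gamma|\Big)\leq Lh .
\]
The left-hand side of~\eqref{eq:last} is thus at most $Lh/r+\P(\tau>t-h,\ |\Gamma|\leq2r)$. Given the past at time $t-h$, the variable $\Gamma$ is Gaussian, with mean $\phi(w_{t-h})$ and variance $ha_{t-h}$. If the mean is at most $y_0/2$, the variance is at least $a_0h$, and $|\Gamma|\leq2r$ has probability at most $Lr/\sqrt h$. Otherwise this event requires a deviation of $y_0/4$ from the mean, which has probability at most $L\sqrt h$. This proves~\eqref{eq:last}.

Letting $\eps\to0$ in~\eqref{eq:last} gives $\P(\tau=t)=0$. By (a) and the strong Markov property, the probability that $\phi(w)\leq\eps$ at some time before $1-h^2$ and that $\tau>1$ is at most $L\eps/h^2=L\sqrt\eps$. Adding~\eqref{eq:last} with $t=1$ completes the proof.
\end{proof}

\subsubsection{Asymptotic smoothing with a hard obstacle}
\label{sec:smoothing}

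We first recall what we need from Hairer and Mattingly. Let $\E^0$ refer to~\eqref{eq:ns} with $b=0$, $w_0=x$ and no killing. Let $J_{s,t}$ be the derivative of the flow. For a random $v\in L^2([0,1],\R^\cZ)$, let $\mathcal D^v$ be the Malliavin derivative in the direction $v$, and $I(v)$ the Skorokhod integral of $v$.

\begin{proposition}[{\cite[Lemma~4.10 and Sections~4.6--4.8]{HM06}}]
\label{prop:hm}
There exist $\eta_0,C>0$ such that, for all $\eta\in(0,\eta_0]$ and $x\in\cH$,
\begin{equation}
\label{eq:hm1}
\E^0e^{\eta\|w_1\|^2}\leq Ce^{\eta e^{-\nu}\|x\|^2},\qquad\E^0\sup_{t\leq1}e^{\eta\|w_t\|^2}\leq Ce^{\eta\|x\|^2}.
\end{equation}
Moreover, for all $\eta,\delta>0$, there exists $C_{\eta,\delta}$ with the following property. For every $x\in\cH$ and every unit vector $\xi\in\cH$, there is a Skorokhod integrable $v$ such that $\varrho_t=J_{0,t}\xi-\mathcal D^vw_t$ satisfies
\begin{equation}
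\label{eq:hm2}
\E^0\|\varrho_1\|^2\leq\delta^2e^{2\eta\|x\|^2},\qquad
\E^0\Big(I(v)^2+\int_0^1|v|^2dt+\sup_{t\leq1}\|\varrho_t\|^2\Big)\leq C_{\eta,\delta}\,e^{2\eta\|x\|^2}.
\end{equation}
\end{proposition}

This is the first time step of their construction. Their control satisfies $\|v\|_{L^2}\leq C_{\eta,\delta}\|J_{0,1/2}\|$, and $\mathcal D^vw_t=\sum_k\sigma_k\int_0^tJ_{s,t}e_k\,v_k(s)ds$. The bounds on $\int|v|^2$ and $\sup\|\varrho_t\|$ therefore follow from the estimates on $J_{s,t}$ in their Lemma~4.10.

We now fix $\theta=\eta_0/4$ and $\eta=\theta(1-e^{-\nu})/2$.

\begin{lemma}
\label{lem:smoothing}
Let $F\subset E$ be invariant, with the distance $\|x-y\|^\alpha$, and let $Kf=V^{-1}Q_{s,s+1}(Vf)$. Then $K\1\leq C_1$ and, for every $\delta>0$,
\[
[Kf]\leq\delta[f]+C(\delta)\|f\|_\infty .
\]
Moreover, for every $\eps>0$, there is a compact set $\mathcal C_\eps\subset\cH$ such that $K\1_{\cH\setminus\mathcal C_\eps}\leq\eps$. The constants $C_1$, $C(\delta)$ and the sets $\mathcal C_\eps$ do not depend on $s$ or $F$, and are the same for all $R\geq1$.
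\end{lemma}

\begin{proof}
We take $s=0$. In this proof, the constants $C$ are the same for all $R\geq1$.

\medskip\noindent\textit{Step 1: Moments and tightness.}\\
Let $\tilde b_k=b_k/\sigma_k$ and $\mathcal E=\exp\big(\int_0^1\tilde b\cdot dW-\frac12\int_0^1|\tilde b|^2dt\big)$. By the Cameron--Martin formula, $\E\,\Psi(w)=\E^0(\mathcal E\,\Psi(w))$ for functionals $\Psi$ of the unkilled solution on $[0,1]$. All the moments of $\mathcal E$ are bounded in terms of $k_0$ and $\sigma$. Let $\Theta=V(w_1)/V(x)$. By~\eqref{eq:hm1}, $\E^0\Theta^4\leq Ce^{-8\eta\|x\|^2}$ and $\E^0\|w_1\|^8\leq C(1+\|x\|)^8$. H\"older's inequality then gives
\begin{equation}
\label{eq:moment0}
\E^0\Big(\mathcal E^2\Theta^2\big(1+\|x\|+\|w_1\|\big)^2\Big)\leq Ce^{-2\eta\|x\|^2}.
\end{equation}
In the same way, for any event $\Omega'$ and any $r\geq0$,
\begin{equation}
\label{eq:moment}
\E(\Theta\1_{\Omega'})\leq Ce^{-\eta\|x\|^2}\,\P(\Omega')^{1/2},\qquad
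\P\Big(\sup_{t\leq1}\|w_t\|\geq r\Big)\leq Ce^{\eta(\|x\|^2-r^2)}.
\end{equation}
In particular $K\1\leq C_1$. Consider the compact set $\mathcal C=\{\|w\|\leq r,\ \|\nabla q\|^2\leq z_0(r)\}$. By Lemma~\ref{lem:absorbing} for the radius $r$, $w_1\notin\mathcal C$ implies $\sup_{t\leq1}\|w_t\|\geq r$. Hence $K\1_{\cH\setminus\mathcal C}\leq Ce^{-\eta r^2/2}$, which is less than $\eps$ for $r$ large.

\medskip\noindent\textit{Step 2: Lipschitz penalizations.}\\
Let $G:C([0,1],\cH)\to[0,1]$ be Lipschitz for the uniform norm, and let $f$ be bounded and Lipschitz on $(\cH,\|\cdot\|)$. We claim that, for every $\delta>0$, the function $K^Gf(x)=\E\big(\Theta\,G(w)f(w_1)\big)$ satisfies
\begin{equation}
\label{eq:soft}
\Lip(K^Gf)\leq\delta\Lip(f)+C_\delta\,(1+\Lip G)\,\|f\|_\infty\quad\text{on }\cH .
\end{equation}
By piecewise linear interpolation in time, projection on finitely many modes and mollification, $G$ and $f$ are pointwise limits of smooth cylindrical functions with the same bounds. So we may assume that they are of this form.

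Set $\Psi(w)=G(w)V(w_1)f(w_1)$, and let $v$ and $\varrho$ be given by Proposition~\ref{prop:hm}. The derivative of $\Psi(w)$ with respect to $x$ in the direction $\xi$ is $D\Psi(w)\varrho+\mathcal D^v(\Psi(w))$. Since $\mathcal D^v\mathcal E=\mathcal E\int_0^1\tilde b\cdot v\,dt$, Malliavin's integration by parts gives
\[
\partial_\xi K^Gf(x)=\frac1{V(x)}\,\E^0\left(\mathcal E\,D\Psi(w)\varrho+\mathcal E\,\Psi(w)\Big(I(v)-\int_0^1\tilde b\cdot v\,dt-2\theta\langle x,\xi\rangle\Big)\right).
\]
Moreover,
\[
|D\Psi(w)\varrho|\leq V(w_1)\Big(\Lip(f)\,\|\varrho_1\|+\|f\|_\infty\big(\Lip G+2\theta\|w_1\|\big)\sup_{t\leq1}\|\varrho_t\|\Big).
\]
We apply the Cauchy--Schwarz inequality with~\eqref{eq:moment0} and~\eqref{eq:hm2}. The exponential factors cancel, and we obtain~\eqref{eq:soft} with $C\delta$ in place of $\delta$, where $C$ does not depend on $\delta$. This proves the claim.

\medskip\noindent\textit{Step 3: The hard obstacle.}\\
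For $\eps\in(0,1]$, choose
\[
G(w)=\min\Big(1,\ \eps^{-1}\min_{t\leq1}(R-\|w_t\|)_+\Big)\,e^{-\int_0^1\kappa(t,w_t)dt},
\]
so that $\Lip G\leq\eps^{-1}+k_0$. This functional differs from the true survival weight only on the event $\Omega'=\{R-\eps<\sup_{t\leq1}\|w_t\|<R\}$. For $x\in E$, Lemma~\ref{lem:boundary}(c) and~\eqref{eq:moment} give the two bounds
\[
\P(\Omega')\leq L\eps^{1/16},\qquad\P(\Omega')\leq Ce^{\eta(\|x\|^2-(R-1)_+^2)}.
\]
Inserting their geometric mean in the first inequality of~\eqref{eq:moment}, we get
\[
|Kf(x)-K^Gf(x)|\leq CL^{1/4}e^{-\eta(R-1)_+^2/4}\,\eps^{1/64}\|f\|_\infty\leq C\eps^{1/64}\|f\|_\infty ,
\]
because $L$ grows polynomially in $R$. Let $x,y\in E$ and $r=\|x-y\|>0$. If $r\leq1$, the choice $\eps=\sqrt r$ and~\eqref{eq:soft} yield
\begin{equation}
\label{eq:hard}
|Kf(x)-Kf(y)|\leq\delta r\Lip(f)+C_\delta\,r^\alpha\|f\|_\infty .
\end{equation}
If $r>1$, this inequality follows from $K\1\leq C_1$.

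\medskip\noindent\textit{Step 4: H\"older functions.}\\
Let now $f$ be bounded and $\alpha$-H\"older on $F$, and let $x,y\in F$. With $l=\delta r$, define for $z\in\cH$
\[
\tilde f(z)=\min\Big(\|f\|_\infty,\ \inf_{z'\in F}\big\{f(z')+[f]\,l^{\alpha-1}\|z-z'\|\big\}\Big).
\]
Then $\|\tilde f\|_\infty\leq\|f\|_\infty$ and $\Lip\tilde f\leq[f]\,l^{\alpha-1}$. Since $t^\alpha\leq l^\alpha+l^{\alpha-1}t$ for all $t\geq0$, we also have $|f-\tilde f|\leq[f]\,l^\alpha$ on $F$. As $F$ is invariant, \eqref{eq:hard} applied to $\tilde f$ gives
\[
|Kf(x)-Kf(y)|\leq\big((2C_1+1)\delta^\alpha[f]+C_\delta\|f\|_\infty\big)\,r^\alpha .
\]
Since $\delta$ is arbitrary, the lemma is proved.
\end{proof}

\subsubsection{Accessibility}
\label{sec:access}

We denote by $B(z,\rho)$ the open balls of $\cH$. A trajectory with $\zeta=0$ satisfies $\|w_t\|\leq e^{-\nu t}\|x\|$. By the support theorem for Brownian motion and the Cameron--Martin formula, the driving path of~\eqref{eq:ns} on $[s,s+m]$ lies in a given uniform neighbourhood of a given path with a probability bounded below independently of $s$. In particular $Q_{s,t}\1>0$ on $D$.

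\begin{lemma}
\label{lem:access}
Let $z\in\cA$, $\rho>0$ and $R'<R$. For every large enough integer $m$, there exists $c>0$ such that $Q_{s,s+m}\1_{B(z,\rho)}(x)\geq c$ for all $s$ and all $\|x\|\leq R'$. Moreover, there exist $m\geq2$ and $c>0$ such that
\begin{equation}
\label{eq:return}
Q_{s,s+m}\1_{B(0,\rho)}\geq c\,\phi\quad\text{on }E,\text{ for all }s.
\end{equation}
\end{lemma}

\begin{proof}
Take a driving path which leads from $0$ to $z$ inside $D$ in some time $T$, and precede it by the zero path during a time $m-T$. For $m$ large, all the resulting trajectories with $\|x\|\leq R'$ stay in a ball of radius smaller than $R$ and end in $B(z,\rho/2)$. By uniform continuity, all the driving paths in a neighbourhood of this one keep these trajectories in $D$ and bring them to $B(z,\rho)$. Soft killing costs at most a factor $e^{-k_0m}$, which proves the first claim.

For any $r>0$, we have $\phi\leq r+R^2\1_{\phi\geq r}$. Lemma~\ref{lem:boundary}(a,b) then gives $R^2Q_{s,s+1}\1_{\phi\geq r}\geq(c-Lr)\phi$ on $E$. Choosing $r$ small and applying the first claim with $z=0$ proves~\eqref{eq:return}.
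\end{proof}

\begin{lemma}
\label{lem:small}
There is an absolute constant $c_*>0$ such that, if $R\leq c_*\nu\sqrt{k_*}$, the following holds. For every $\rho>0$, there exists $T$ such that every trajectory staying in $D$ during $[0,T]$ ends within distance $\rho$ of $\cA$.
\end{lemma}

\begin{proof}
The constants in this proof are absolute. Since $L^{4/3}\subset H^{-1/2}$,
\[
\|u[x]\cdot\nabla y\|_{H^{-3/2}}\leq C\|u[x]\,y\|_{L^{4/3}}\leq C\|x\|\,\|y\| .
\]
Set $\lambda_t=e^{-\nu k_*^2t/4}$. The operator $e^{\nu t\Delta}(I-P)$ maps $H^{-3/2}$ to $\cH$ with norm at most $C(\nu t)^{-3/4}\lambda_t^2$, and
\[
R\int_0^\infty(\nu t)^{-3/4}\lambda_t\,dt=\frac{CR}{\nu\sqrt{k_*}}\leq Cc_* .
\]
By Duhamel's formula, a trajectory $w$ staying in $D$ satisfies $\|q_t\|\leq\lambda_tR+Cc_*R$. For $c_*$ small, $\|q_t\|\leq R/20$ after a fixed time, which we take as the new origin of time.

Let $\tilde w$ be the trajectory started from $0$ with $\tilde p_t=(1-\lambda_t)p_t$. (One solves the equation for $\tilde q$, and reads the driving path from the equation for $\tilde p$.) Let $X$ be the supremum of $\|\tilde q_t-q_t\|/\lambda_t$ on a bounded time interval $[0,t']$ during which both trajectories lie in the closure of $D$. Duhamel's formula gives $X\leq R/20+Cc_*(R+X)$, hence $X\leq R/10$ for $c_*$ small. If $\|p_t\|\leq R/2$, it follows that $\|\tilde w_t\|<R$. If $\|p_t\|>R/2$, then
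\[
\|\tilde w_t\|^2\leq\|w_t\|^2-\lambda_tR^2/4+\lambda_tR^2/50<R^2 .
\]
So $\tilde w$ stays in $D$ as long as $w$ does. Thus $\tilde w_t\in\cA$, and $\|\tilde w_t-w_t\|\leq2R\lambda_t$.
\end{proof}

For large $R$, we use instead the approximate controllability theorem of Agrachev and Sarychev~\cite{AS}: \textit{under the first point of (H), the points visited by the trajectories started from $0$, with no constraint on their size, are dense in $\cH$.}

\subsubsection{End of the proof of Lemma~\ref{lem:key}}

Let $F\subset E$ be any invariant set containing $0$, and let $r=(R\wedge1)/2$. If the driving path is small enough, a trajectory with $\|x\|\leq r$ stays in $B(0,2r)$ during one unit of time and ends in $B(0,r)$. Together with Lemma~\ref{lem:smoothing}, this proves (C1) and (C2). Their constants do not depend on $F$ and are the same for all $R\geq1$. \textit{The same is therefore true of $\eps_0$, of the compact set $\mathcal C=\mathcal C_{\eps_0}$, and of the radius $\rho$ defined by $(2\rho)^\alpha=\eps_0$.}

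Condition (C3) follows from~\eqref{eq:return}, since $V$ is bounded above and below on $D$ and $Q_{s,s+m}\1\leq L\phi$ on $E$ by Lemma~\ref{lem:boundary}(a).

By Lemmas~\ref{lem:smoothing} and~\ref{lem:access}, condition (C4) holds with $U_j=F\cap B(z_j,\rho)$ provided that
\begin{equation}
\label{eq:cover}
F\cap\mathcal C\subset B(z_1,\rho)\cup\dots\cup B(z_J,\rho)\quad\text{for some }z_1,\dots,z_J\in\cA .
\end{equation}
We check this in each case.
\begin{itemize}
\item For $F=\bA$ and any $R$, \eqref{eq:cover} holds because $\cA$ is dense in the totally bounded set $F$.
\item Let $\mathcal C$ and $\rho$ be those common to all $R\geq1$. By approximate controllability, $\mathcal C$ is covered by finitely many balls $B(z_j,\rho)$, where each $z_j$ is the end point of a trajectory started from $0$. Choose $R_0\geq1$ larger than the uniform norms of these finitely many trajectories. For $R\geq R_0$, all the $z_j$ belong to $\cA$, and~\eqref{eq:cover} holds with $F=E$.
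\item If $R\leq c_*\nu\sqrt{k_*}$, let $T$ be given by Lemma~\ref{lem:small} for the distance $\rho/2$. Let $F$ be the closure in $D$ of the set of positions at time $T$ of the trajectories which start in $E$ and stay in $D$. This set is invariant, contains $0$ and is included in $E$. It is totally bounded and lies within distance $\rho/2$ of $\cA$, so that~\eqref{eq:cover} holds.
\end{itemize}
In the last two cases, Lemma~\ref{lem:absorbing} shows that the trajectories staying in $D$ belong to $F$ after a fixed time. The proof of Lemma~\ref{lem:key} is complete.\qed

\subsection{Proof of Theorem~\ref{thm:yaglom}}

Write $Q_t=Q_{0,t}$. It is enough to prove the first assertion. Indeed, the limit obtained from $\delta_0$, the Dirac mass at rest, is carried by $\bA$, and the other assertions then follow from Theorem~\ref{thm:mixing}. By Lemma~\ref{lem:absorbing}, we may assume that $\mu$ is carried by $E$.

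\medskip\noindent\textit{Step 1: Integer times.}\\
Let $\mathcal B$ be the Banach space of complex $\alpha$-H\"older functions on $E$. Its unit ball is totally bounded for $\|\cdot\|_\infty$. By Hennion's theorem~\cite{Hennion}, an operator $K$ such that $\|Kf\|_{\mathcal B}\leq\delta\|f\|_{\mathcal B}+C\|f\|_\infty$ then has essential spectral radius at most $\delta$. Multiplication by $V$ is an isomorphism of $\mathcal B$, so Lemma~\ref{lem:smoothing} shows that $Q_1$ has essential spectral radius zero. On the other hand, $\mu Q_n\1\geq c\,e^{-Cn}\mu(\phi)$ by Lemma~\ref{lem:boundary}(b). The Jordan decomposition thus provides $r>0$ and an integer $k\geq0$ such that, with $\mu_t=t^{-k}r^{-t}\mu Q_t$,
\begin{equation}
\label{eq:jordan}
\mu_n-\pi_n\longrightarrow0\ \text{ in }\mathcal B^*,\qquad\pi_n=\sum_jz_j^n\ell_j .
\end{equation}
The sum is finite and non-empty, the $z_j$ are distinct and of modulus one, and $\ell_jQ_1=rz_j\ell_j\neq0$.

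The measures $(\mu_t)_{t\geq2}$ have bounded masses. They are tight in $E$, by Lemma~\ref{lem:boundary}(c) applied to the last unit of time, because $E\cap\{\phi\geq\eps\}$ is compact. Choose integers $n_i\to\infty$ such that $z^{n_i}\to1$ for every eigenvalue $rz$ of $Q_1$ of modulus $r$. Then $\pi_n=\lim_i\mu_{n+n_i}$ is a non-negative measure on $E$. The $\ell_j$, being linear combinations of the $\pi_n$, are complex measures on $E$.

\medskip\noindent\textit{Step 2: Absence of oscillations.}\\
We use a lattice argument from Perron--Frobenius theory. Let $\cM$ be the span of the complex measures on $E$ which are eigenvectors of $Q_1$ with an eigenvalue of modulus $r$. It is finite dimensional. Let $\cM_+$ be the closed cone of its non-negative elements. The operators $\hat Q_t=r^{-t}Q_t$ form a continuous semigroup on $\cM$ which preserves $\cM_+$, and $\hat Q_{n_i}$ tends to the identity on $\cM$. Hence $\hat Q_t^{-1}=\lim_i\hat Q_{n_i-t}$ also preserves $\cM_+$.

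Let $\ell\in\cM_+-\cM_+$, with total variation measure $|\ell|$. Since $|\ell|$ is dominated by an element of $\cM_+$, the sequence $|\ell|\hat Q_n$ is bounded. By Step 1 applied to $|\ell|$, the sequence $|\ell|\hat Q_{n_i}$ converges to some $\bar\ell\in\cM_+$. Clearly $\pm\ell\leq\bar\ell$. If $\ell'\in\cM$ satisfies $\pm\ell\leq\ell'$, then $|\ell|\leq\ell'$, so that $\bar\ell\leq\ell'$. Thus $\cM_+-\cM_+$ is a finite dimensional Archimedean vector lattice. Such a lattice is isomorphic to some $\R^J$ with its usual order~\cite[Chapter~II]{Schaefer}, so $\cM_+$ is generated by finitely many extreme rays.

Each $\hat Q_t$ permutes these rays, hence fixes them by continuity in $t$. On each ray it acts by a factor $e^{at}$, and $a=0$ because $\hat Q_{n_i}$ tends to the identity. We conclude that $\pi_n=\pi_0\neq0$ for all $n$, and that $\pi_0\hat Q_t=\pi_0$ for all $t\geq0$.

\medskip\noindent\textit{Step 3: Real times.}\\
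For $f\geq0$ bounded and continuous, $(t,x)\mapsto Q_tf(x)$ is lower semicontinuous, by Fatou's lemma and because $D$ is open. Let $\pi'$ be the weak limit of $\mu_{t_i}$ along a sequence $t_i\to\infty$ whose fractional parts converge to some $v\in[0,1]$. Comparing the times $\lfloor t_i\rfloor$, $t_i$ and $\lfloor t_i\rfloor+1$, we deduce from~\eqref{eq:jordan} that
\[
\pi'\geq\pi_0\hat Q_v=\pi_0,\qquad\pi_0\geq\pi'\hat Q_{1-v}=\pi_0+(\pi'-\pi_0)\hat Q_{1-v}.
\]
Since $Q_{1-v}\1>0$, this forces $\pi'=\pi_0$. By tightness, $\mu_t$ converges weakly to $\pi_0$. Hence $\Phi_{0,t}(\mu)$ converges weakly to the quasi-stationary distribution $\pi_0/\pi_0(\1)$. As $D$ is bounded, the convergence also holds in $\cW$.\qed

\end{document}
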